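\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Least singular values of random matrix products]{A Short Proof of the Least Singular Value Bound for Random Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kopel, O'Rourke and Vu derived universality for products of independent iid random matrices from a lower bound on the least singular value of a translated linearization matrix. Chaudhuri, Jain and Pillai later simplified the proof of this bound. We give a considerably shorter proof, which also yields a stronger estimate. Its probabilistic inputs are Hoeffding's inequality and the Berry--Esseen theorem.

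The point is that small principal submatrices of the product have small norm. By the triangle inequality, this forces every block of every approximate null vector to be incompressible, and no separate study of normal vectors is needed. We also give a direct deduction of four moment universality for the correlation functions.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The eigenvalues of a product of independent non-Hermitian random matrices depend remarkably little on the distribution of the entries. We work with the following model, which is that of Kopel, O'Rourke and Vu \cite{KOV}.

\begin{definition}\label{def:iid}
An $n\times n$ matrix is an \emph{iid random matrix} if its entries are independent copies of a random variable $\xi$ with independent real and imaginary parts, such that $\E\xi=0$, $\E|\xi|^2=1$ and $\Prob\{|\xi|>t\}\le C_0e^{-t^2/C_0}$ for all $t>0$. The constant $C_0$ does not depend on $n$.
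\end{definition}

Fix $M\ge1$ and let $Z=X^{(1)}\cdots X^{(M)}$ be a product of independent iid random matrices. Different factors may have different entry distributions. The limiting eigenvalue density of $n^{-M/2}Z$ is $\frac1{M\pi}|z|^{2/M-2}$ on the unit disc \cite{GT,OS}, and Nemish \cite{Nemish} proved a local form of this law in the \emph{spectral bulk}, that is, away from the origin and the unit circle.

The finer statistics are described by the $Mn$ zeros of $z\mapsto\det(z^M-Z)$, whose typical spacing is of order one. Let $p_Z^{(k)}$ be their $k$-point correlation measure, so that $\int\varphi\,p_Z^{(k)}$ is the expected sum of $\varphi$ over ordered $k$-tuples of zeros with distinct indices. Two products \emph{match to four moments} if the entry distributions of corresponding factors have the same moments $\E(\operatorname{Re}\xi)^a(\operatorname{Im}\xi)^b$ for $a+b\le4$. The following is \cite[Theorem 5]{KOV}.

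\begin{theorem}\label{thm:univ}
Suppose that $Z$ and $Z'$ match to four moments. Fix $k\ge1$, $\tau_0>0$ and $r_0\ge1$, and let $z_1,\dots,z_k$, which may depend on $n$, satisfy $\tau_0\le n^{-1/2}|z_i|\le1-\tau_0$. Then for every smooth $G$ supported on $B(0,r_0)^k$,
\[
\left|\int_{\C^k}G(w)\,\bigl(p_Z^{(k)}-p_{Z'}^{(k)}\bigr)(z_1+w_1,\dots,z_k+w_k)\,d^{2k}w\right|\le C\|G\|_{C^{2k+6}}\,n^{-c}.
\]
Here $c>0$ is absolute, and $C$ depends only on $M,C_0,k,\tau_0,r_0$.
\end{theorem}

The main obstacle to such a result is a least singular value estimate for the linearization of $Z$ introduced in \cite{BJW}. This is the $Mn\times Mn$ matrix
\[
Y=\begin{pmatrix}
0&X^{(1)}&&\\
&\ddots&\ddots&\\
&&0&X^{(M-1)}\\
X^{(M)}&&&0
\end{pmatrix},
\]
with $Y=X^{(1)}$ if $M=1$. Write $Y(z)=Y-zI$, and let $\sigma_1$ denote the least singular value. Our main purpose is to give a short proof of the next theorem.

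\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $M$ and $C_0$, such that for all $z\ne0$ and $\varepsilon\ge0$,
\begin{equation}\label{eq:main}
\Prob\bigl\{\sigma_1(Y(z))\le\varepsilon n^{-1/2}\bigr\}\le C\kappa^{7M}\bigl(\varepsilon+n^{-1/2}\bigr),
\qquad \kappa=\max\Bigl(1,\frac{\sqrt n}{|z|}\Bigr).
\end{equation}
In particular, if $0<A\le1/2$ and $|z|\ge n^{1/2-A/(14M)}$, then
\begin{equation}\label{eq:kov}
\Prob\bigl\{\sigma_1(Y(z))\le n^{-1/2-A}\bigr\}\le 2Cn^{-A/2}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 7]{KOV}, the central estimate of that paper. There the probability in \eqref{eq:kov} is bounded by $O(n^{-KA})$ for small $A$ and $n^{1/2-t_0}\le|z|\le n^{1/2+t_0}$, with unspecified $K,t_0>0$. Estimates with unspecified polynomial losses were known earlier \cite{GT,OS}. Han \cite{Han} has recently obtained such estimates for general polynomials in matrices whose entries have bounded densities.

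The closest earlier work is that of Chaudhuri, Jain and Pillai \cite{CJP}, whose proof is the simplest one we know of. Like \cite{KOV}, they first exclude compressible vectors using a small ball estimate, tensorization and a net. They then study the normal vector to all rows of $Y(z)$ but one. This vector satisfies an eigenvector equation with one line missing, and most of their proof deals with the consequences. A case analysis on the last coordinate shows that the relevant block has enough mass. To show that this block is incompressible, they use a second net, over pairs consisting of a compressible vector and a value of the undetermined coordinate, and iterate a small ball estimate through the factors. They obtain the bound $O(n^{-A/(1000M)})$. Their theorem requires only bounded fourth moments, whereas we keep the subgaussian hypothesis of \cite{KOV}.

We replace these steps with two observations.
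\begin{enumerate}
\item Small principal submatrices of $(Y/z)^M$ have norm at most $1/2$, by the same computation that bounds the norm of $Y$. It follows deterministically that every block of a vector nearly fixed by $Y/z$ is incompressible. No anti-concentration is used here.
\item The normal vector matters only when it is nearly orthogonal to the remaining row as well. It is then an approximate null vector of the \emph{whole} matrix, so (1) applies to it. The missing equation never has to be analyzed.
\end{enumerate}
The other ingredients are known. Incompressible vectors, the passage from $\sigma_1$ to normal vectors, and the use of the Berry--Esseen theorem are as in Rudelson and Vershynin \cite{RV}. Moving mass between blocks with the operator norm appears in \cite{KOV,CJP}. The union bound over submatrices is the usual one for restricted isometries \cite{BDDW}. Observation (1) is in the spirit of the non-localization argument of \cite{BL}, and (2) is related to the conditioning argument of \cite{TVcirc}.

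As in \cite[Corollary 8]{KOV}, the estimate passes to the product.

\begin{corollary}\label{cor}
The right side of \eqref{eq:main} is also an upper bound for the probability that $\sigma_1(Z-z^M)\le\varepsilon|z|^{M-1}n^{-1/2}$.
\end{corollary}

Section \ref{sec:lsv} contains the entire proof of Theorem \ref{thm:main} and Corollary \ref{cor}. The last two sections give the application. In Section \ref{sec:four} we prove a four moment theorem for log-determinants. In Section \ref{sec:univ} we deduce Theorem \ref{thm:univ} using two published results on which \cite{KOV} also relies, Nemish's local law and the Tao--Vu replacement principle. We use no result from \cite{KOV} or \cite{CJP}. The central limit theorems of \cite{KOV} for linear statistics are not reproved here.

\section{Notations}

Put $N=Mn$, and let $I_1,\dots,I_M$ be the consecutive blocks of length $n$ in $\{1,\dots,N\}$. Indices of blocks and factors are read modulo $M$. We write $v_S$ for the restriction of a vector to a set $S$, and $B_{S,S}$ for a principal submatrix. Thus
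\begin{equation}\label{eq:shift}
(Yv)_{I_k}=X^{(k)}v_{I_{k+1}}.
\end{equation}
The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, $\|\cdot\|_{HS}$ the Hilbert--Schmidt norm, and $\|\cdot\|_{\max}$ the largest modulus of an entry. The open disc with center $z$ and radius $r$ is $B(z,r)$.

Both $f\ll g$ and $f=O(g)$ mean $|f|\le Cg$, where $C$ depends only on $M$, $C_0$ and parameters declared to be fixed. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-A})$ for every fixed $A$.

\section{Smallest Singular Value}\label{sec:lsv}

\subsection{Preliminary Definitions and Lemmas}

Let $C_1\ge2$ be a sufficiently large constant, and set
\[
T=Y/z,\qquad L=C_1\kappa,\qquad D=L^M,\qquad \delta=D^{-3},\qquad \rho=\frac1{6\sqrt M D^2}.
\]
Note that $L|z|\ge C_1\sqrt n$. A subset $S$ of a block $I_k$ is \emph{small} if $|S|\le\delta n$. A unit vector $v\in\C^N$ is \emph{spread} if
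\[
\|v_{I_k\setminus S}\|\ge\rho\quad\text{for every $k$ and every small }S\subset I_k.
\]
Let $\mathcal E$ be the event that
\[
\|T\|\le L\qquad\text{and}\qquad\|(T^M)_{S,S}\|\le\tfrac12\quad\text{for every small }S.
\]

\begin{lemma}\label{lem:event}
$\Prob(\mathcal E^c)\ll D^2/n$.
\end{lemma}

\begin{proof}
If $X$ consists of $s$ rows of an iid random matrix, and $B$ is a deterministic $n\times s$ matrix with $\|B\|\le b$, then
\begin{equation}\label{eq:norm}
\Prob\{\|XB\|>tb\}\le4\cdot9^{4s}e^{-c_1t^2},
\end{equation}
where $c_1>0$ depends only on $C_0$. This is the standard norm bound \cite[Section 4.4]{V}. Indeed, $\|XB\|\le2\max|x^*XBy|$, where $x,y$ range over a $\frac14$-net of the unit sphere of $\C^s$ with at most $9^{2s}$ points. Each $x^*XBy$ is a linear form in the entries of $X$ whose coefficient vector has norm at most $b$, so Hoeffding's inequality applies to its real and imaginary parts.

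Taking $s=n$, $B=I$ and $t=C_1\sqrt n$ gives $\Prob\{\|T\|>L\}\ll e^{-n}$.

For the second condition it suffices to consider $|S|=s:=\lfloor\delta n\rfloor$, and we may assume $s\ge1$. The matrix $T^M$ is block diagonal, with $k$-th block $z^{-1}X^{(k)}B_k$, where
\[
B_k=z^{1-M}X^{(k+1)}\cdots X^{(k+M-1)}
\]
is independent of $X^{(k)}$ (and is $I$ if $M=1$). If $\|T\|\le L$, then $\|B_k\|\le b:=L^{M-1}$. Condition on a value of $B_k$ obeying this bound. Apply \eqref{eq:norm} to the rows of $X^{(k)}$ and columns of $B_k$ indexed by $S$, with $t=|z|/(2b)\ge\sqrt n/(2D)$. Summing over $k$ and $S$, we obtain
\[
\Prob(\mathcal E^c)\ll e^{-n}+\binom ns9^{4s}e^{-c_1n/(4D^2)}
\le e^{-n}+\exp\Bigl(\frac{n\log(9^4eD^3)}{D^3}-\frac{c_1n}{4D^2}\Bigr).
\]
Since $D\ge C_1$ is large, the last exponent is at most $-c_1n/(8D^2)$.
\end{proof}

\subsection{Approximate Null Vectors}

The next lemma is deterministic.

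\begin{lemma}\label{lem:spread}
On $\mathcal E$, every unit vector $v$ with $\|Y(z)v\|\le\rho|z|$ or $\|Y(z)^*v\|\le\rho|z|$ is spread.
\end{lemma}

\begin{proof}
In the first case $\|Tv-v\|\le\rho$. Since $L\ge2$, telescoping gives
\[
\|T^mv-v\|\le D\rho\qquad(0\le m\le M).
\]
Let $S\subset I_k$ be small, and put $r=\|v_{I_k\setminus S}\|$. As $T^M$ is block diagonal,
\[
\|v_S\|\le\|(T^Mv)_S\|+D\rho\le\tfrac12\|v_S\|+Dr+D\rho.
\]
Thus $\|v_S\|\le2D(r+\rho)$, and so $\|v_{I_k}\|+\rho\le3D(r+\rho)$.

Choose $0\le m<M$ with $\|v_{I_{k-m}}\|\ge M^{-1/2}$. By \eqref{eq:shift}, the restriction of $T^mv$ to $I_{k-m}$ depends only on $v_{I_k}$. Therefore
\[
M^{-1/2}\le D\|v_{I_k}\|+D\rho\le3D^2(r+\rho),
\]
which is the inequality $r\ge\rho$. In the second case we use $T^*$, which satisfies the same norm bounds, and replace $k-m$ by $k+m$.
\end{proof}

\begin{lemma}\label{lem:ball}
If $u$ is a deterministic spread vector, then for all $i$ and all $t\ge0$,
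\[
\Prob\{|(Y(z)u)_i|\le t\}\ll\rho^{-1}\bigl(t+(\delta n)^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $i\in I_{k-1}$. Remove from $I_k$ the indices of the $\lfloor\delta n\rfloor$ coordinates of $u_{I_k}$ of largest modulus, and call the remaining set $J$. Then $r=\|u_J\|\ge\rho$, and $|u_j|\le(\delta n)^{-1/2}$ for $j\in J$. After conditioning on the entries $Y_{ij}$ with $j\notin J$, the variable $(Y(z)u)_i$ is a constant plus $\sum_{j\in J}Y_{ij}u_j$.

Either the real or the imaginary part of this sum has variance at least $r^2/2$. That part is a sum of independent centered real variables whose third absolute moments add up to $O(r^2(\delta n)^{-1/2})$. By the Berry--Esseen theorem, it lies in any given interval of length $2t$ with probability $O(t/r+(\delta n)^{-1/2}/r)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
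We show that the probability in \eqref{eq:main} is $O(D^7(\varepsilon+n^{-1/2}))$. This is trivial if $\varepsilon>\rho^2/D$. Since $|z|\ge1/D$, we may therefore assume that $t:=\varepsilon/\rho\le\rho|z|$.

For $i\in I_1$, choose a unit vector $u^i$ annihilated by all rows of $Y(z)$ other than the $i$-th, as a measurable function of those rows. Let $\mathcal F_i$ be the event that $u^i$ is spread and $|(Y(z)u^i)_i|\le t$. As $u^i$ is independent of row $i$, Lemma \ref{lem:ball} bounds $\Prob(\mathcal F_i)$.

Suppose that $\mathcal E$ holds and $\sigma_1(Y(z))\le\varepsilon n^{-1/2}$. Take a unit vector $v$ with $\|Y(z)^*v\|\le\varepsilon n^{-1/2}\le t$. It is spread by Lemma \ref{lem:spread}, so more than $\delta n$ indices $i\in I_1$ satisfy $|v_i|\ge\rho n^{-1/2}$. The vector $Y(z)u^i$ is supported on coordinate $i$, so
\[
|v_i|\,\|Y(z)u^i\|=|v^*Y(z)u^i|\le\varepsilon n^{-1/2}.
\]
For each of these indices we get $\|Y(z)u^i\|\le t\le\rho|z|$, and Lemma \ref{lem:spread} shows that $u^i$ is spread too. Hence more than $\delta n$ of the events $\mathcal F_i$ occur. By Markov's inequality,
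\begin{align*}
\Prob\{\sigma_1(Y(z))\le\varepsilon n^{-1/2}\}
&\le\Prob(\mathcal E^c)+\frac1{\delta n}\sum_{i\in I_1}\Prob(\mathcal F_i)\\
&\ll\frac{D^2}n+\frac1{\delta\rho}\Bigl(\frac\varepsilon\rho+\frac1{\sqrt{\delta n}}\Bigr)
\ll D^7(\varepsilon+n^{-1/2}).
\end{align*}
This proves \eqref{eq:main}. For \eqref{eq:kov}, take $\varepsilon=n^{-A}$ and note that $\kappa^{7M}\le n^{A/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Given a unit vector $x\in\C^n$, set $v_{I_1}=x$, and then $v_{I_k}=z^{-1}X^{(k)}v_{I_{k+1}}$ for $k=M,\dots,2$. Then $\|v\|\ge1$. The first block of $Y(z)v$ is $z^{1-M}(Z-z^M)x$, and the others vanish. Hence $\sigma_1(Z-z^M)\ge|z|^{M-1}\sigma_1(Y(z))$.
\end{proof}

\section{Four Moment Universality}\label{sec:four}

\subsection{Overview of the Argument}

Throughout this section $\tau>0$ is fixed, $\gamma=1/72$, and $n$ is large.

\begin{theorem}\label{thm:four}
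Let $Y,Y'$ be the linearizations of two products that match to four moments. Let $|z_1|,\dots,|z_h|\ge\tau\sqrt n$, where $h$ may depend on $n$. Let $F:\mathbb R^h\to\C$ be smooth, with all partial derivatives of orders $0,\dots,5$ bounded by $1$. Put
\[
\Phi_0(Y)=F\bigl(\log|\det Y(z_1)|,\dots,\log|\det Y(z_h)|\bigr),
\]
with the value $0$ if one of the determinants vanishes. Then
\[
\E\Phi_0(Y)-\E\Phi_0(Y')\ll h^5n^{-\gamma}.
\]
\end{theorem}

We follow the plan of Tao and Vu \cite{TVnh}, also used in \cite{KOV}, of swapping entries under a smooth cutoff. The derivatives of $\log|\det Y(z)|$ are polynomials in the entries of $Y(z)^{-1}$ and their conjugates, so we place the cutoff directly on those entries. The derivative bounds then hold for every matrix, and no estimates are needed for the intermediate ensembles.

To bound the entries we combine Theorem \ref{thm:main} with an upper bound on a resolvent. In \cite{KOV} such a bound is extracted from the proofs in \cite{Nemish}. We prove it directly, by the standard Schur complement and bootstrap method (compare \cite{BYY,Nemish,TVnh}).

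\subsection{Preliminaries}

We use the Hanson--Wright inequality \cite{RVhw} in the following form. Suppose that the real and imaginary parts of the coordinates of $x$ are independent, centered and uniformly subgaussian. Then, uniformly over deterministic matrices $Q$, with overwhelming probability
\begin{equation}\label{eq:hw}
|x^*Qx-\E x^*Qx|\le(\log n)^2\|Q\|_{HS}.
\end{equation}

Let $|z|\ge\tau\sqrt n$, $W=n^{-1/2}Y(z)$ and $\eta_0=n^{-1+\gamma}$. For $\eta>0$ define
\[
a_j(\eta)=\eta\,\bigl[(WW^*+\eta^2)^{-1}\bigr]_{jj},\qquad
b_j(\eta)=\eta\,\bigl[(W^*W+\eta^2)^{-1}\bigr]_{jj}.
\]
All estimates below are uniform in $z$.

\begin{lemma}\label{lem:diag}
With overwhelming probability, $a_j(\eta)+b_j(\eta)\ll1$ for all $j$ and all $\eta\in[\eta_0,1]$.
\end{lemma}

\begin{proof}
Both $\eta a_j(\eta)$ and $\eta b_j(\eta)$ are nondecreasing, so it suffices to consider $\eta=1,\frac12,\frac14,\dots$ in this range. Write $\av ak$ and $\av bk$ for the averages over $j\in I_k$, and put
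\[
m(\eta)=\sum_k\av ak=\sum_k\av bk.
\]
For a square matrix $V$ let
\[
R(V)=\begin{pmatrix}-\ii\eta&V\\V^*&-\ii\eta\end{pmatrix}^{-1}.
\]
The diagonal entries of $R(W)$ are the numbers $\ii a_j$ and $\ii b_j$.

Let $j\in I_k$, and let $V$ be $W$ with row and column $j$ deleted. Let $x$ and $y$ be that row and column, without the entry $W_{jj}$. The Schur complement formula at the indices $j,N+j$ gives
\begin{equation}\label{eq:schur}
a_j=\frac{\beta}{\alpha\beta+|\zeta|^2},\qquad b_j=\frac{\alpha}{\alpha\beta+|\zeta|^2},
\end{equation}
where
\begin{gather*}
\alpha=\eta+\eta\,x(V^*V+\eta^2)^{-1}x^*,\qquad
\beta=\eta+\eta\,y^*(VV^*+\eta^2)^{-1}y,\\
\zeta=W_{jj}-xV^*(VV^*+\eta^2)^{-1}y.
\end{gather*}
By block inversion, $R(V)$ padded with zeros differs from $R(W)$ by a matrix of rank at most $2$ and norm at most $2/\eta$. Thus any sum of diagonal entries changes by at most $4/\eta$. In particular,
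\[
\|R(V)\|_{HS}^2=\eta^{-1}\operatorname{Im}\operatorname{tr}R(V)\le\eta^{-1}(2nm+4/\eta).
\]

Now $x,y,V$ are independent, $x$ is supported on $I_{k+1}$, and $y$ is supported on $I_{k-1}$. The matrices in the three forms above are blocks of $R(V)$, up to factors of modulus one. By \eqref{eq:hw}, with overwhelming probability each form is within
\[
n^{-1}(\log n)^2\|R(V)\|_{HS}\ll(\log n)^2\sqrt{(m+1)/(n\eta)}
\]
of its conditional mean given $V$. We may assume that this holds for all $j$ and all our values of $\eta$, and that $|Y_{jj}|\le\log n$ for all $j$. On this event, whenever $m(\eta)\le\log n$, we have uniformly
\[
\alpha=\eta+\av b{k+1}+o(1),\qquad\beta=\eta+\av a{k-1}+o(1),\qquad|\zeta|\ge\tau/2.
\]
Then \eqref{eq:schur} yields
\begin{equation}\label{eq:three}
a_j\ll\av a{k-1}+1,\qquad b_j\ll\av b{k+1}+1,\qquad a_j\bigl(\av b{k+1}-1\bigr)\le1.
\end{equation}
Average these inequalities over $j\in I_k$. Going around the cycle of blocks, the first two give $m\ll\av a1+1$ and $m\ll\av b2+1$. The third gives $\min(\av a1,\av b2)\le2$.

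Thus $m(\eta)\le\log n$ implies $m(\eta)\le C_2$ for a constant $C_2$. Since $m(1)\le M$ and $m(\eta/2)\le2m(\eta)$, induction gives $m(\eta)\le C_2$ for all our values of $\eta$. The lemma now follows from \eqref{eq:three}.
\end{proof}

\begin{lemma}\label{lem:entries}
With probability $1-O(n^{-\gamma})$, the matrix $Y(z)$ is invertible and $\|Y(z)^{-1}\|_{\max}\ll n^{-1/2+4\gamma}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $\sigma_1=\sigma_1(W)\ge n^{-1-\gamma}$. We may also assume the conclusion of Lemma \ref{lem:diag}. Take a singular value decomposition $W=\sum_l\sigma_lv_lu_l^*$. Since $\int_0^\infty(\sigma^2+\eta^2)^{-1}d\eta=\pi/(2\sigma)$,
\[
|(W^{-1})_{ij}|\le\sum_l\frac{|u_l(i)|^2+|v_l(j)|^2}{2\sigma_l}
=\frac1\pi\int_0^\infty\frac{b_i(\eta)+a_j(\eta)}\eta\,d\eta.
\]
The range $\eta\ge1$ contributes $O(1)$, because $a_j,b_i\le1/\eta$. The range $[\eta_0,1]$ contributes $O(\log n)$. For $\eta<\eta_0$, the integrand is at most $1+\eta_0^2/\sigma_1^2$ times its value at $\eta_0$, so this range contributes $O(n^{4\gamma})$.
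\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}

\emph{Step 1: The cutoff.} Put $\lambda=n^{-1/2+6\gamma}$. For an $N\times N$ matrix $V$ define
\[
\Psi(V)=\sum_{p,q}\bigl|(V^{-1})_{pq}/\lambda\bigr|^{144},
\]
with $\Psi(V)=\infty$ if $V$ is singular. Fix a smooth function $\phi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. Set
\[
\Phi(Y)=\Phi_0(Y)\prod_{l=1}^h\phi\bigl(\Psi(Y(z_l))\bigr).
\]
Since $\Psi$ tends to infinity at singular matrices, $\Phi$ is smooth on the space of all $N\times N$ matrices. On the event of Lemma \ref{lem:entries} we have $\Psi(Y(z))\ll n^2n^{-288\gamma}=n^{-2}$. Hence replacing $\Phi_0$ by $\Phi$ changes each of the two expectations by $O(hn^{-\gamma})$.

\emph{Step 2: Derivatives.} Let $\partial$ denote differentiation in the real or imaginary part of an entry $V_{ij}$, and let $\partial^d$ denote any $d$ such derivatives, where $1\le d\le5$. With $\omega=1$ or $\omega=\ii$ respectively,
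\[
\partial\log|\det V|=\operatorname{Re}\bigl(\omega(V^{-1})_{ji}\bigr),\qquad
\partial(V^{-1})_{pq}=-\omega(V^{-1})_{pi}(V^{-1})_{jq}.
\]
If $\Psi(V)\le2$, then $\|V^{-1}\|_{\max}\le2\lambda$. So both $\partial^d\log|\det V|$ and $\partial^d(V^{-1})_{pq}/\lambda$ are $O(\lambda^d)$. Each term of $\Psi$ is a product of $144$ factors, of which at most $d$ are differentiated. By H\"older's inequality,
\[
\partial^d\Psi(V)\ll\lambda^d\sum_{p,q}\bigl|(V^{-1})_{pq}/\lambda\bigr|^{144-d}
\ll\lambda^d(N^2)^{d/144}\ll(\lambda n^\gamma)^d.
\]
On the support of $\Phi$ we have $\Psi(Y(z_l))\le2$ for every $l$. The chain rule therefore gives, at every matrix,
\[
\partial^5\Phi\ll(h\lambda n^\gamma)^5=h^5n^{-5/2+35\gamma}=h^5n^{-2-\gamma}.
\]

\emph{Step 3: Swapping.} Take $Y$ and $Y'$ independent, and replace the $Mn^2$ random entries of $Y$ by those of $Y'$ one at a time. At each step, expand $\Phi$ to fourth order about zero in the entry being replaced. The Taylor polynomials have equal expectations, by independence and moment matching. The remainders have expectation $O(h^5n^{-2-\gamma})$, since fifth moments are bounded. Summing over the entries completes the proof.\qed

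\section{Proof of Theorem \ref{thm:univ}}\label{sec:univ}

We quote two results. The first is the case $d=1/2$ of \cite[Theorem 2]{Nemish}.

\begin{theorem}[Nemish]\label{thm:nemish}
Fix $\tau,\epsilon>0$ and a smooth, compactly supported $g:\C\to[0,\infty)$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $n^{-M/2}Z$. For $\tau\le|w_0|\le1-\tau$, with overwhelming probability (uniformly in $w_0$),
\[
\sum_jg\bigl(\sqrt n(\mu_j-w_0)\bigr)
=\frac n{M\pi}\int_{|w|<1}g\bigl(\sqrt n(w-w_0)\bigr)|w|^{2/M-2}\,d^2w+O(n^\epsilon).
\]
\end{theorem}

The second is \cite[Theorem 2.1]{TVpol}, with $a_0=5$, for monic polynomials.

\begin{theorem}[Tao--Vu]\label{thm:tv}
Fix $C,r_0\ge1\ge c_0>0$ and $k\ge1$, and put $A=500k/c_0$. Let $f,\tilde f$ be random monic polynomials of degree $N$, and let $z_1,\dots,z_k\in\C$. Assume the following.
\begin{enumerate}
\item For each $i$ and $r\ge1$, with probability at least $1-CN^{-A}$, the polynomial $f$ has at most $CN^{1/A}r^2$ zeros in $B(z_i,r)$. The same holds for $\tilde f$.
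\item Let $h\le N^{c_0}$ and $z_1',\dots,z_h'\in\bigcup_iB(z_i,20r_0)$, and let $F$ be smooth with $|\nabla^aF|\le N^{c_0}$ for $0\le a\le5$. Then $\E F(\log|f(z_1')|,\dots,\log|f(z_h')|)$ changes by at most $CN^{-c_0}$ when $f$ is replaced by $\tilde f$. Here $F$ is taken to be zero if an argument is undefined.
\end{enumerate}
Let $G$ be smooth and supported on $B(0,r_0)^k$. Then the integrals of $G$ against the $k$-point correlation measures of the zeros of $f$ and $\tilde f$, recentered at $(z_1,\dots,z_k)$, differ by $O(\|G\|_{C^{2k+6}}N^{-c_0/4})$.
\end{theorem}

We apply this with $f(z)=\det(z^M-Z)$, $\tilde f(z)=\det(z^M-Z')$ and $c_0=\gamma/7$. We may assume that $n$ is large.

To check (1), let $\tau_0/3\le n^{-1/2}|z_0|\le1-\tau_0/3$ and put $w_0=(z_0/\sqrt n)^M$. If $z\in B(z_0,1)$ is a zero of $f$, then $(z/\sqrt n)^M$ is an eigenvalue $\mu_j$ within $M/\sqrt n$ of $w_0$. Each eigenvalue accounts for $M$ zeros. Apply Theorem \ref{thm:nemish} with $\epsilon=1/A$ and $g\ge1$ on $B(0,M)$. Its main term is $O(1)$, so $B(z_0,1)$ contains $O(n^{1/A})$ zeros with overwhelming probability. If $1\le r\le\tau_0\sqrt n/2$, then $B(z_i,r)$ is covered by $O(r^2)$ such discs, and a union bound gives (1). For larger $r$, the total number of zeros is $N\ll r^2$. The same argument applies to $\tilde f$.

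To check (2), eliminate the blocks $I_2,\dots,I_M$ of $Y(z)$. They form a triangular matrix with diagonal $-z$, and the Schur complement is $z^{1-M}(Z-z^M)$. Hence $|\det Y(z)|=|f(z)|$. The points $z_l'$ have modulus at least $\tau_0\sqrt n/2$. So Theorem \ref{thm:four}, applied to $N^{-c_0}F$, bounds the difference in (2) by
\[
O\bigl(N^{c_0}h^5n^{-\gamma}\bigr)=O\bigl(N^{6c_0-\gamma}\bigr)=O(N^{-c_0}).
\]
Theorem \ref{thm:univ} follows, with $c=c_0/4$.\qed

\begin{remark}
Real entries are allowed throughout. The same verification gives conditions (i)--(iii) of the real replacement principle \cite[Theorem 3.1]{TVpol}. Its remaining condition is a weak level repulsion bound, which is taken as a hypothesis in the real counterpart of Theorem \ref{thm:univ}, namely \cite[Theorem 6]{KOV}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDDW} R. Baraniuk, M. Davenport, R. DeVore and M. Wakin, A simple proof of the restricted isometry property for random matrices, \emph{Constr. Approx.} 28 (2008), 253--263.

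\bibitem{BYY} P. Bourgade, H.-T. Yau and J. Yin, Local circular law for random matrices, \emph{Probab. Theory Related Fields} 159 (2014), 545--595.

\bibitem{BL} S. Brooks and E. Lindenstrauss, Non-localization of eigenfunctions on large regular graphs, \emph{Israel J. Math.} 193 (2013), 1--14.

\bibitem{BJW} Z. Burda, R. A. Janik and B. Waclaw, Spectrum of the product of independent random Gaussian matrices, \emph{Phys. Rev. E} 81 (2010), 041132.

\bibitem{CJP} R. Chaudhuri, V. Jain and N. S. Pillai, Universality and least singular values of random matrix products: a simplified approach, \emph{Bernoulli} 27 (2021), no. 4; arXiv:2007.03595.

\bibitem{GT} F. G\"otze and A. Tikhomirov, On the asymptotic spectrum of products of independent random matrices, arXiv:1012.2710.

\bibitem{Han} Y. Han, Brown measure convergence for the spectrum of polynomials in Ginibre matrices, arXiv:2606.01664.

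\bibitem{KOV} P. Kopel, S. O'Rourke and V. Vu, Random matrix products: universality and least singular values, \emph{Ann. Probab.} 48 (2020), 1372--1410. Numbering refers to arXiv:1802.03004.

\bibitem{Nemish} Y. Nemish, Local law for the product of independent non-Hermitian random matrices with independent entries, \emph{Electron. J. Probab.} 22 (2017). Numbering refers to arXiv:1512.03117.

\bibitem{OS} S. O'Rourke and A. Soshnikov, Products of independent non-Hermitian random matrices, \emph{Electron. J. Probab.} 16 (2011), 2219--2245.

\bibitem{RV} M. Rudelson and R. Vershynin, The Littlewood--Offord problem and invertibility of random matrices, \emph{Adv. Math.} 218 (2008), 600--633.

\bibitem{RVhw} M. Rudelson and R. Vershynin, Hanson--Wright inequality and sub-gaussian concentration, \emph{Electron. Commun. Probab.} 18 (2013), no. 82.

\bibitem{TVcirc} T. Tao and V. Vu, Random matrices: the circular law, \emph{Commun. Contemp. Math.} 10 (2008), 261--307.

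\bibitem{TVnh} T. Tao and V. Vu, Random matrices: universality of local spectral statistics of non-Hermitian matrices, \emph{Ann. Probab.} 43 (2015), 782--874.

\bibitem{TVpol} T. Tao and V. Vu, Local universality of zeroes of random polynomials, \emph{Int. Math. Res. Not.} (2015), 5053--5139.

\bibitem{V} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
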